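# A short blossom-free protocol for maximum matching in general graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of an $n$-vertex graph are divided between Alice and Bob. We give a deterministic protocol, consisting of two one-line loops, that finds a maximum matching with $O(n^{3/2}\log n)$ bits of communication. This simplifies and slightly strengthens a theorem of Cheng, Jiang, Sawettamalya and Yu. The protocol simulates no matching algorithm, and the proof is self-contained.

## 1. Introduction

Alice and Bob know a set $V$ of $n\ge 2$ vertices, and each holds part of the edge set of a graph $G$ on $V$. Both must output the same maximum matching of $G$. As usual, only communication is counted and local computation is free.

**Previous results.** For bipartite graphs, Blikstad, van den Brand, Efron, Mukhopadhyay and Nanongkai [1] gave an $O(n\log^2 n)$-bit protocol, and they posed the general case as an open problem. The best bound we know of for general graphs is $\widetilde O(n^{3/2})$. As noted in [2], it can be obtained by simulating the intricate algorithms of Micali and Vazirani [8] or Gabow [4].

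The simplest previous proof we know of is due to Cheng, Jiang, Sawettamalya and Yu [2, Theorem 2.1 and Corollary 2.2]. They use $O(n^{3/2}\log^{3/2}n)$ bits to find a perfect matching or report that none exists. They use $O(n^{3/2}\log^{5/2}n)$ bits to find a maximum matching. The following theorem implies both results.

> **Theorem.** There is a deterministic protocol that finds a maximum matching of any $n$-vertex graph with $O(n^{3/2}\log n)$ bits of communication.

**What is new.** The contribution is the simpler protocol and proof. The proof in [2] has three parts: a greedy elimination of Tutte–Berge covers, a simulation of Edmonds' blossom algorithm, and a reduction from maximum to perfect matching. We make the following changes.

1. *The blossom simulation is removed.* Our players keep no current matching, alternating forest, labels or contracted graph. They look only at the set $D$ of vertices missed by some maximum matching of the edges revealed so far. In the exact stage, each revealed edge either raises the matching number or enlarges $D$. This observation (Step 4 below) replaces Appendix A of [2].
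2. *The reduction is removed.* One loop handles all possible matching numbers, without auxiliary graphs or binary search.
3. *Covers are replaced by vertex subsets.* The greedy stage tracks a sum over subsets, of value at most $3^n$, instead of a list of $n^{\Theta(n)}$ partitions. Together with item 2, this improves the logarithmic factors.
4. *There are no black boxes.* The proof in [2] imports the Tutte–Berge formula, Berge's augmenting-path theorem and Edmonds' blossom-contraction lemma. We need one classical identity (Lemma 2), which we prove from a single exchange argument.

**What is borrowed.** Getting within $\sqrt n$ of the optimum and then finishing one unit at a time goes back to Hopcroft and Karp [6]. The idea of eliminating dual certificates greedily, and finding a good edge by averaging over an optimal matching, is from [2]. A binary search is also avoided in the bipartite protocol of [1]. Lemma 1 is the easy direction of the Tutte–Berge formula, used as in [2]. Lemma 2 is part of the Gallai–Edmonds theorem [3, 5], and its proof condenses the classical route through the stability lemma and Gallai's lemma [7, Chapter 3].

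## 2. Notation and two lemmas

A matching *misses* the vertices it does not cover. For a graph $H$, let

- $\nu(H)$ be the size of a maximum matching;
- $\operatorname{def}(H)=|V(H)|-2\nu(H)$ be the number of vertices that a maximum matching misses;
- $D(H)$ be the set of vertices missed by at least one maximum matching.

For $X\subseteq V(H)$, let $\Gamma_H(X)$ be the set of vertices outside $X$ that have a neighbour in $X$. Call a component *odd* if it has an odd number of vertices. Put

$$
\begin{aligned}
s_H(X)&=\#\{\text{components of }H[X]\}-|\Gamma_H(X)|,\\
t_H(X)&=\#\{\text{odd components of }H[X]\}-|\Gamma_H(X)|.
\end{aligned}
$$

A pair of vertices $e$ **hits** $X$ (in $H$) if it joins two different components of $H[X]$, or joins $X$ to a vertex outside $X\cup\Gamma_H(X)$.

Adding such an edge to $H$ either merges two components of $H[X]$ or adds one vertex to $\Gamma_H(X)$. Adding any other edge does neither. Hence:

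> **(∗)** Adding an edge to $H$ never increases $s_H(X)$ or $t_H(X)$. If the edge hits $X$, then $s_H(X)$ falls by exactly $1$.

**Lemma 1.** *Let $G$ and $H$ be graphs on $V$, let $M$ be a maximum matching of $G$, and let $X\subseteq V$. Then at least $\frac12\bigl(t_H(X)-\operatorname{def}(G)\bigr)$ edges of $M$ hit $X$ in $H$.*

*Proof.* Suppose $h$ edges of $M$ hit $X$, and delete them. The remaining matching misses $\operatorname{def}(G)+2h$ vertices. Every odd component of $H[X]$ contains a vertex that it either misses or matches into $\Gamma_H(X)$. So there are at most $\operatorname{def}(G)+2h+|\Gamma_H(X)|$ odd components. ∎

**Lemma 2.** *For every graph $H$, the set $D=D(H)$ satisfies $s_H(D)=t_H(D)=\operatorname{def}(H)$.*

We prove Lemma 2 in Section 4.

## 3. The protocol and its analysis

The players maintain a public subgraph $H$ of $G$ with vertex set $V$. Initially $H$ has no edges. Put $\varepsilon=1/\sqrt n$ and

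$$
Z_r(H)=\sum_{X\subseteq V:\ t_H(X)\ge r}2^{\,s_H(X)}.
$$

> **Loop 1.** For $r=0,1,\dots,n$: while $G$ has an edge $e$ with $Z_r(H+e)<(1-\varepsilon)Z_r(H)$, add $e$ to $H$.
>
> **Loop 2.** While $G$ has an edge $e$ that hits $D(H)$, add $e$ to $H$.
>
> **Output** the lexicographically first maximum matching of $H$.

Each condition on $e$ depends only on the public data $H$ and $r$. To perform a "while" test, Alice sends her first qualifying edge or says that she has none. If she has none, Bob does the same. So each test costs $O(\log n)$ bits.

Every test adds an edge to $H$, except for the $n+2$ tests that end a while loop. It therefore suffices to show that the output is correct and that $O(n^{3/2})$ edges are added.

**Step 1: the output is a maximum matching of $G$.**

When Loop 2 ends, no edge of $G$ hits $D(H)$. Lemmas 2 and 1 then give
$$\operatorname{def}(H)=t_H(D(H))\le\operatorname{def}(G).$$
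Since $H\subseteq G$, it follows that $\nu(H)=\nu(G)$.

**Step 2: Loop 1 adds at most $1+n^{3/2}\ln 3$ edges.**

The current value of $Z_r(H)$ starts at $\sum_X2^{|X|}=3^n$. It does not increase when $r$ increases, and each added edge multiplies it by less than $1-\varepsilon\le \exp(-\varepsilon)$.

Just before an edge is added, the value is positive. It is then at least $1$, because every term has $s_H(X)\ge t_H(X)\ge r\ge0$. So if $m\ge1$ edges are added, then $1\le 3^n\exp(-\varepsilon(m-1))$, which gives the bound.

**Step 3: the graph $H_1$ at the end of Loop 1 satisfies $\nu(G)-\nu(H_1)\le\sqrt n$.**

Let $r=\operatorname{def}(H_1)$, and let $H\subseteq H_1$ be the public graph at the end of iteration $r$. By Lemma 2, $t_H(D(H))=\operatorname{def}(H)\ge r$, so $Z_r(H)>0$.

By (∗), adding an edge $e$ creates no new term of $Z_r$ and increases no term. If $e$ hits $X$, the term of $X$ is halved or disappears. Let $M$ be a maximum matching of $G$. By Lemma 1, each $X$ in the sum is hit by at least $(r-\operatorname{def}(G))/2$ edges of $M$. Therefore

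$$
\frac{r-\operatorname{def}(G)}{4}\,Z_r(H)\;\le\;\sum_{e\in M}\bigl(Z_r(H)-Z_r(H+e)\bigr)\;\le\;\frac n2\,\varepsilon\,Z_r(H).
$$

The second inequality holds because $|M|\le n/2$ and iteration $r$ has ended. Dividing by $Z_r(H)$ gives
$$\nu(G)-\nu(H_1)=\frac{r-\operatorname{def}(G)}2\le\varepsilon n=\sqrt n.$$

**Step 4: Loop 2 adds at most $(n+1)(\sqrt n+1)$ edges.**

Suppose that $e$ hits $D=D(H)$ and that $\nu(H+e)=\nu(H)$. Every maximum matching of $H$ is still maximum in $H+e$, so $D(H+e)\supseteq D$. By (∗) and Lemma 2,
$$s_{H+e}(D)=s_H(D)-1=\operatorname{def}(H+e)-1.$$
Lemma 2 applied to $H+e$ now shows that $D(H+e)\ne D$.

Thus every added edge either raises $\nu(H)$ or strictly enlarges $D(H)$. So at most $n+1$ edges are added while $\nu(H)$ has any one value. By Step 3, $\nu(H)$ takes at most $\sqrt n+1$ values during Loop 2.

This proves the Theorem. ∎

## 4. Proof of Lemma 2

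Write $D=D(H)$. We use one exchange argument twice.

**Exchange.** *Let $u\in D$ and let $N$ be any matching of $H$. Then $H$ has a matching $N'$ with $|N'|=|N|$ that misses $u$ and also misses every vertex that $N$ misses, except possibly one vertex of $D$.*

*Proof.* If $N$ misses $u$, take $N'=N$. Otherwise let $M$ be a maximum matching that misses $u$. The component of $M\triangle N$ containing $u$ is an alternating path $P$ that starts at $u$ with an edge of $N$. Its last edge lies in $M$, since otherwise $M\triangle P$ would be a matching larger than $M$.

Hence $M\triangle P$ is a maximum matching that misses the other end $z$ of $P$, and so $z\in D$. The matching $N'=N\triangle P$ covers the same vertices as $N$, with $z$ in place of $u$. ∎

We now prove Lemma 2 by induction on the number of vertices.

**Case 1: some vertex $a\notin D$ has a neighbour $u\in D$.**

Every maximum matching covers $a$, so $\nu(H-a)=\nu(H)-1$. Deleting the edge at $a$ from each maximum matching shows that $D\subseteq D(H-a)$.

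Conversely, suppose that a maximum matching $N$ of $H-a$ misses a vertex $v\notin D\cup\{a\}$. As a matching of $H$, it misses $a$ and $v$, neither of which is in $D$. The exchange gives a matching $N'$ of size $\nu(H)-1$ that misses $u$, $a$ and $v$. Then $N'+ua$ is a maximum matching of $H$ that misses $v$, contradicting $v\notin D$.

So $D(H-a)=D$. Deleting $a$ raises each of $s_H(D)$, $t_H(D)$ and $\operatorname{def}(H)$ by exactly $1$. The lemma for $H$ therefore follows from the lemma for $H-a$.

**Case 2: $\Gamma_H(D)=\varnothing$.** (This includes the graph with no vertices.)

Each component $K$ of $H[D]$ is now a component of $H$. We claim that no maximum matching misses two vertices of $K$.

Otherwise, choose a maximum matching $N$ and two vertices $x,y\in K$ that it misses, with the distance between $x$ and $y$ as small as possible. They are not adjacent, since $N$ is maximum. Let $u$ be an interior vertex of a shortest $x$–$y$ path, so that $u\in K\subseteq D$. The exchange gives a maximum matching that misses $u$ and at least one of $x,y$. This is a closer pair, a contradiction.

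Since $K\subseteq D$, some maximum matching misses a vertex of $K$. By the claim it misses exactly one, so $|K|$ is odd. Consequently every maximum matching misses exactly one vertex in each component of $H[D]$, and by the definition of $D$ it misses no others.

So $H[D]$ has exactly $\operatorname{def}(H)$ components, all of them odd. As $\Gamma_H(D)=\varnothing$, this says that $s_H(D)=t_H(D)=\operatorname{def}(H)$. ∎
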